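# Stable Learning of the Bulk Metric in AdS/CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an error bound for learning a black hole geometry from the static nonlinear response of a bulk $\phi^4$ scalar. If two analytic geometries have responses within $\varepsilon$ on one interval of source values, their metric functions agree within $C\varepsilon^\theta$, uniformly down to the horizon. The coupling and the depth of the horizon are recovered at the same rate, and so is the mass squared when it is negative. Other masses are assumed known. It follows that every network in this class which fits the noisy data is accurate, with depth and sample size polynomial in the inverse accuracy. For an operator of dimension $2d/3$ we also remove the radial cutoff. Conversely, the exponent must be less than one, finite smoothness allows at best a logarithmic rate, and an unknown positive mass can be ambiguous even with exact data.

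*Introduction.*— The AdS/CFT correspondence [1] computes the response of a strongly coupled system from a bulk geometry. Hashimoto, Sugishita, Tanaka and Tomiya [2] reversed this computation with deep learning (DL). They read the discretized radial equation of a scalar field as a neural network and trained its weights on the response to a constant source. In their numerical test the AdS Schwarzschild metric was recovered, with an error of about 30% near the horizon. Without regularization, very different metrics fitted equally well.

When does a good fit imply a good geometry? In this letter we show that a bound on the analytic continuation of the metric suffices, and that the error then decreases as a power of the misfit.

Our method is to continue the response in the complex source around infinity. There the bulk field has a singularity close to the boundary, and the change of the response after one turn measures the geometry at the singularity. We make this into a nonlinear stability estimate. All proofs are in the supplemental material.

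The numerical method of [2] has been extended to lattice QCD data, neural ordinary differential equations, conductivities and fermion spectra [3–6], and degeneracies of learned metrics have been identified [6,7]. Exact inversions are known which start from frequency-dependent two-point functions [8] or pole-skipping points [9]. A static homogeneous measurement provides neither. For semilinear elliptic equations, higher-order linearization recovers coefficients from infinitely many independent boundary profiles [10], whereas here only one amplitude can be varied. We know of no published error bound for the problem posed in [2].

*Scalar field and response data.*— Let $\eta$ be the proper distance from the horizon of a static black brane, and let $h(\eta)$ be the logarithmic derivative of its volume density. As in [2], a homogeneous probe field obeys

$$\phi''+h(\eta)\phi'=m^2\phi+\lambda\phi^3,\qquad h(\eta)=\frac1\eta+b(\eta),\tag{1}$$

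up to a cutoff $\eta=R$. A solution is *regular* if it is $C^1$ at the horizon with $\phi'(0)=0$. For each $J>0$ there is exactly one positive regular solution with $\phi(R)=J$. Its response is $P(J)=\phi'(R)$.

Fix $B\ge2$. A model $\mathcal M=(R,m^2,\lambda,h)$ belongs to the class $\mathcal A_B$ if

- $R,\lambda\in[1/B,B]$ and $|m^2|\le B$;
- $b$ is real on $[0,R]$, and is holomorphic with $|b|\le B$ within distance $1/B$ of this segment.

The class is infinite-dimensional. Every model with $\lambda>0$ and analytic $b$ lies in some $\mathcal A_B$. Data are taken on a closed interval $I\subset[1/B,B]$ of length at least $1/B$. We compare two models by

$$D=|R-\tilde R|+|m^2-\tilde m^2|+|\lambda-\tilde\lambda|+\sup_{0<\eta\le\min(R,\tilde R)}|h(\eta)-\tilde h(\eta)| .$$

*Error bound for the emergent metric.*— Our main result requires no closeness of the two models.

**Theorem 1.** *There are $C,\theta>0$, depending only on $B$, such that any two models in $\mathcal A_B$ satisfy*

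$$D\le C\left(\varepsilon+|m^2-\tilde m^2|\right)^\theta,\qquad \varepsilon=\sup_{I}|P-\tilde P| .\tag{2}$$

*If $m^2,\tilde m^2\le-1/B$, then $D\le C\varepsilon^\theta$.*

Let us describe the mechanism. Near the cutoff, a change of variables brings (1) to $u_{xx}=2(1+f(x))u^3$ with small $f$. The rest of the bulk enters through a second small holomorphic function $g$. In terms of $t\propto1/J$, the normalized response $Q\propto P^2/J^4$ is, to first order in $(f,g)$,

$$Q(t)\simeq1+t^4\left[g(t)-4\int_1^t f(v-t)\,\frac{dv}{v^5}\right].$$

At this order one turn around $t=0$ eliminates $g$:

$$Q(e^{2\pi i}t)-Q(t)\simeq-\frac{\pi i}{3}\,t^4f''''(-t).$$

Only a fixed, finite range of complex sources is needed, and this is why the loss of accuracy is a power. Sections II and III control all the nonlinear corrections.

*Learning with finite depth and noisy data.*— Put $a=R/N$ and $\eta_k=ka$. The network of [2] propagates an input $(\phi_N,\pi_N)$ by

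$$\phi_{k-1}=\phi_k-a\pi_k,\qquad \pi_{k-1}=\pi_k+a\left[h(\eta_k)\pi_k-m^2\phi_k-\lambda\phi_k^3\right],\tag{3}$$

for $k=N,\dots,1$. We say that it *accepts* the input if $0\le\phi_k\le\Lambda$ and $|\pi_k|\le\Lambda$ for all $0\le k\le N$. The bound on $\pi_k$ is our horizon condition, since it excludes the mode $\pi\sim1/\eta$.

**Theorem 2.** *Let $\mathcal M\in\mathcal A_B$, and let $\Lambda$ and $N$ exceed thresholds depending only on $B$. Divide $I$ into $N$ equal parts with endpoints $J_0,\dots,J_N$. Take data $(J_i,\bar\pi_i)$ with $|\bar\pi_i-P(J_i)|\le1/N$.*

*(a) The network of $\mathcal M$ accepts all the data.*

*(b) Let $\tilde{\mathcal M}\in\mathcal A_B$, with either $\tilde m^2=m^2$ or $m^2,\tilde m^2\le-1/B$. If its network accepts all the data, then $D\le CN^{-\theta}$, where $C,\theta>0$ depend only on $B$ and $\Lambda$.*

Suppose that the readings have independent Gaussian errors of variance $\sigma^2$. Averaging $\lceil2\sigma^2N^2\log(2(N+1)/p)\rceil$ readings at each $J_i$ gives the required data with probability at least $1-p$, by the Gaussian tail bound. Thus any accuracy $\delta$ is reached with depth and sample size polynomial in $1/\delta$. No systematic error remains at the horizon.

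*Removing the cutoff.*— Take $d=3$, unit AdS radius and $m^2=-2$, and let $\eta$ range over $(0,\infty)$. The positive regular solution behaves as $\phi=Je^{-\eta}+\langle\mathcal O\rangle e^{-2\eta}+\cdots$, where $J$ is now the renormalized source. Write the metric function as

$$h\tanh\eta=3+(\mu(\zeta)-2)\cos^2\zeta,\qquad \sin\zeta=\tanh\eta .\tag{4}$$

A regular horizon means $\mu(0)=0$. The AdS Schwarzschild metric $h=3\coth3\eta$ has $\mu=2\sin^2\zeta/(3+\sin^2\zeta)$.

**Theorem 3.** *Consider two such models with couplings in $[1/B,B]$. Let $\mu,\tilde\mu$ be real on $[0,\pi/2]$, and holomorphic and bounded by $B$ within distance $1/B$ of it. If their one-point functions differ by at most $\varepsilon$ for $J\in I$, then*

$$|\lambda-\tilde\lambda|+\sup_{\eta>0}\ \cosh^2\!\eta\;|h(\eta)-\tilde h(\eta)|\le C\varepsilon^\theta ,$$

*with $C,\theta>0$ depending only on $B$.*

Rescaling $\eta$ by $d/3$ gives the corresponding statement in every boundary dimension $d$, for an operator of dimension $2d/3$.

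*Limits of learning: AdS Schwarzschild black hole.*— The restrictions in Theorem 1 are already needed around $h_0=3\coth3\eta$. In (a) and (b) below we use the test values $R=\lambda=1$, $m^2=-1$ of [2].

**Theorem 4.** *(a) For each sufficiently large $B$ there is $\theta_1<1$ such that (2) is false for every $\theta>\theta_1$.*

*(b) For each $k\ge1$ and all small $\varepsilon$, there are two smooth perturbations of $h_0$, of $C^k$ norm at most one, whose responses agree within $\varepsilon$ on $I$ although $\sup|h-\tilde h|\ge c\,(\log\frac1\varepsilon)^{-k}$. Here $c>0$ is independent of $\varepsilon$.*

*(c) Let $m^2>9/8$ and $\lambda>0$. For a suitable $R$, the model $(R,m^2,\lambda,h_0)$ has exactly the same response, for all $J>0$, as an analytic model with a different positive mass squared.*

By (b), a regularization that bounds only finitely many derivatives, such as the one in [2], can require exponentially precise data.

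*Summary and outlook.*— We have shown that the static nonlinear response fixes an analytic bulk metric function with a power-law error. The bound survives discretization and measurement noise.

We have not evaluated $C$ and $\theta$. Theorem 2 covers every network in the class that fits the data, but does not show that gradient descent finds one. We also assume that the normalization of the data is known, as in the first experiment of [2]. Otherwise the symmetry $\phi\to c\phi$, $\lambda\to\lambda/c^2$ hides the coupling. Removing the cutoff for a general operator dimension remains open.

---

# Supplemental Material

Unless stated otherwise, $C,c,\theta$ are positive, depend only on $B$, and may change from line to line. We use the two-constants theorem [11] in the following form.

**(T)** Let $\Omega$ be a plane domain, $E\subset\Omega$ a closed segment of positive length, and $K\subset\Omega$ compact. There is $\vartheta\in(0,1)$ such that every bounded holomorphic $u$ on $\Omega$ satisfies $\sup_K|u|\le(\sup_E|u|)^\vartheta(\sup_\Omega|u|)^{1-\vartheta}$.

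In our applications a finite covering makes $\vartheta$ uniform in $I$ and $R$.

## I. Analyticity of the response

For later use we replace $m^2$ by a real continuous function $\mu(\eta)$ with $|\mu|\le B$. Put $w=\exp(-\int_\eta^Rh)$, so that $w(R)=1$ and $c\eta\le w\le C\eta$. Regular solutions are the continuous solutions of

$$w\phi'=\int_0^\eta w\,(\mu\phi+\lambda\phi^3).\tag{S1}$$

We need a simple Harnack bound. If $y\ge0$ is a regular solution of $(wy')'=wVy$, then

$$y(\eta)\ge c\,y(R),\tag{S2}$$

where $c$ also depends on $\sup|V|$. Indeed, at a minimum point $\eta_0<R$ we have $y'(\eta_0)=0$. Hence $|y'|\le C\int_{\eta_0}^\eta y$ for $\eta\ge\eta_0$, and Gronwall's inequality gives $y(R)\le Cy(\eta_0)$.

**Lemma 1.** *The following hold uniformly over the models.*

*(i) For each $J>0$ the positive regular solution exists, is unique, and is at most $M=\max(J,B)$. For $J_1<J_2$ in a compact subset of $(0,\infty)$, we have $P(J_2)/J_2-P(J_1)/J_1\ge c(J_2-J_1)$, with $c$ depending also on that subset.*

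*(ii) $P$ extends holomorphically to the sector $\Sigma=\bigcup_{J_0>0}\{|J-J_0|<J_0/10\}$ and is bounded on its compact subsets.*

*(iii) $P(J)/J^2-\sqrt{\lambda/2}\to0$ as $J_0\to\infty$, uniformly for $|J-J_0|\le J_0/20$.*

*Proof.* (i) This is the standard argument for logistic equations [12]. Minimize $\int w(\frac12\phi'^2+\frac12\mu\phi^2+\frac14\lambda\phi^4)$ with $\phi(R)=J$. Replacing $\phi$ by $\min(|\phi|,M)$ does not increase the action. So there is a minimizer with $0\le\phi\le M$. It solves (S1) and is positive by (S2).

Two positive regular solutions satisfy

$$\left(w\phi_1^2(\phi_2/\phi_1)'\right)'=\lambda w\phi_1\phi_2(\phi_2^2-\phi_1^2).\tag{S3}$$

If their horizon values agree, they coincide by Gronwall's inequality. If $\phi_2(0)>\phi_1(0)$, then $\phi_2/\phi_1$ increases. This proves uniqueness. Integrating (S3) and applying (S2) to $\phi_1$, $\phi_2$ and $\phi_2-\phi_1$ gives the inequality.

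(ii) Let $\phi_0$ be the solution at $J_0$. Put $J=J_0(1+\sigma)$ and $\phi=\phi_0(1+y)$. Then

$$-(w\phi_0^2y')'+2\lambda w\phi_0^4\,y=\lambda w\phi_0^4\,n,\qquad y(R)=\sigma,$$

with $n=-3y^2-y^3$. For prescribed $n$ this problem has a unique regular solution. The maximum principle, applied to $\mathrm{Re}(e^{i\alpha}y)$ for each $\alpha$, gives $\|y\|_\infty\le\max(|\sigma|,\frac12\|n\|_\infty)$.

For $|\sigma|<1/10$, the resulting iteration preserves the ball $\|y\|_\infty\le1/5$ and has Lipschitz constant at most $\frac12(\frac65+\frac3{25})<1$. Its fixed point is holomorphic in $\sigma$, and gives the positive solution for real $\sigma$. The extensions on different discs therefore agree. Integrating the equation for $y$, and then the field equation multiplied by $\phi_0$, we find

$$\left|\frac{P(J)}J-\frac{P(J_0)}{J_0}\right|\le\frac{\lambda}{J_0^2}\int_0^R w\phi_0^4\le\frac{P(J_0)}{J_0}+\frac{CM^2}{J_0^2}.\tag{S4}$$

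Since (S1) gives $|P(J_0)|\le CM^3$, (ii) follows.

(iii) For real $J\ge B$, the function $y(x)=\phi(R-x/J)/J$ lies in $[0,1]$ and obeys

$$y_{xx}=\lambda y^3+hy_x/J+\mu y/J^2 .$$

On $0\le x\le RJ/2$ the coefficient $h$ is bounded, and hence so are $y_x$ and $y_{xx}$. Along any sequence of models with $J\to\infty$, a subsequence converges locally in $C^1$ to a bounded solution of $y_{xx}=\lambda y^3$ on the half-line, with $y(0)=1$. This limit is convex and tends to zero, so energy conservation gives $y_x(0)=-\sqrt{\lambda/2}$. Since $y_x(0)=-P(J)/J^2$ before the limit, (iii) holds for real $J$. The bound (S4) and Vitali's theorem extend it to complex $J$. ∎

## II. Scalar field near a blow-up point

In this section all constants are absolute. For a solution of $u_{xx}=2(1+f(x))u^3$, take $v=1/u$ as the independent variable. Then $X=x$ and $q=v_x^2$ satisfy

$$X_v=q^{-1/2},\qquad vq_v=4\left(q-1-f(X)\right).\tag{S5}$$

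We select a family of solutions by

$$X(1,z)=1-z,\qquad q(1,z)=1+g(z).\tag{S6}$$

Here $f,g$ are holomorphic, and $\|(f,g)\|_\varrho$ denotes the larger of their suprema on the disc of radius $\varrho$ about zero. The variable $v$ ranges over the many-sheeted sector

$$S=\{0<|v|<3,\ |\arg v|<5\pi\},$$

which is a half-strip in the coordinate $\log v$. The integral form of the problem is

$$q=1+v^4\left[g(z)-4\int_1^vf(X)\frac{dv'}{v'^5}\right],\qquad X=1-z+\int_1^vq^{-1/2}\,dv' .$$

Integrate first along the unit circle and then radially. Both the length of the path and $|v|^4\int|v'|^{-5}|dv'|$ are bounded.

Suppose $\|(f,g)\|_8\le\gamma$ with $\gamma$ small. Then $f,f'=O(\gamma)$ on $|x|\le15/2$. The integral equations therefore define a contraction on the holomorphic functions $X$ on $S\times\{|z|<4\}$ with $|X-v+z|\le1/2$. The fixed point is holomorphic in $(f,g)$ as well. For $|z|\le7/2$ it satisfies

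$$X=v-z+O(\gamma),\qquad q=1+O(\gamma),\qquad k:=-X_z=1+O(\gamma).\tag{S7}$$

Since $X_v=1+O(\gamma)$, the limit $X(0,z)$ exists and is holomorphic in $z$. It is the blow-up point of $u$, and

$$X(v,z)-X(0,z)=v\,(1+O(\gamma)).\tag{S8}$$

For $t\in S$, Rouché's theorem gives exactly one root $z(t)$ of $X(t,z)=0$ in $|z|<7/2$. We define

$$Q(t)=q(t,z(t)).$$

This function is bounded and holomorphic in $(t,f,g)$.

**Lemma 2.** *Let $T=\{1/3\le|t|\le5/2,\ |\arg t|\le4\pi\}$. If $\|(f,g)\|_{128}$ and $\|(\tilde f,\tilde g)\|_{128}$ are at most a sufficiently small $\gamma$, then*

$$\|(\tilde f-f,\tilde g-g)\|_{1/2}\le C\sup_T|\tilde Q-Q| .$$

The proof exploits the logarithmic branching familiar from the Painlevé test [13]. It uses a weighted norm of Nagumo type [14], and absorbs the nonlinear remainder by interpolation, following Stefanov and Uhlmann [15].

*Proof.* Put $(F,G)=(\tilde f-f,\tilde g-g)$. A dot denotes the derivative at $(f,g)$ in this direction. Define

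$$\epsilon=\sup_T|\dot Q|,\qquad \nu=\sup_{|x|<2}(2-|x|)|F(x)|,\qquad \delta=\epsilon+\gamma\nu .$$

*Step 1: the linearized response.* The pair $(\dot X,\dot q)$ solves

$$\dot X_v=-\tfrac12q^{-3/2}\dot q,\qquad v\dot q_v=4\left(\dot q-f'(X)\dot X-F(X)\right),$$

and $(X_z,q_z)$ solves the same system with $F=0$. Hence $W=v^{-4}(X_z\dot q-q_z\dot X)$ satisfies $W_v=4kF(X)v^{-5}$ and $W(1)=-G(z)$. Differentiating the definition of $Q$ gives $\dot Q=\dot q-q_z\dot X/X_z$. Therefore, whenever $X(t,z)=0$,

$$k\,t^{-4}\dot Q(t)=G(z)-4\int_1^tk\,F(X)\,\frac{dv}{v^5}.\tag{S9}$$

Let $1/2\le|z|\le9/4$, with a choice of $\arg z\in[-\pi,3\pi]$. Rouché's theorem gives a root $t=z+O(\gamma)$ of $X(t,z)=0$ on that sheet. It lies in $T$, so the left side of (S9) is $O(\epsilon)$.

*Step 2: one turn around the singularity.* Fix $x_*$ with $1\le|x_*|<2$, and put $\ell=2-|x_*|$. By Rouché's theorem we can choose $z=-x_*+O(\gamma)$ with $X(0,z)=x_*$. Let $t,t'$ be the roots on two successive sheets. Subtracting the two copies of (S9) removes $G$:

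$$\int_t^{t'}k\,F(X)\,v^{-5}dv=O(\epsilon).\tag{S10}$$

Take the path that runs radially from $t$ to $|v|=\ell/2$, turns around the origin, and runs radially to $t'$.

On the radial parts, (S8) gives $X=x_*(1-\tau+O(\gamma\tau))$ with $0\le\tau\le1$. So $|X|\le|x_*|$ there. On the circular part, $|X-x_*|\le2\ell/3$. Thus $|F(X)|\le3\nu/\ell$ on the whole path, and $\int|v|^{-5}|dv|\le C\ell^{-4}$.

The image of the path under $X$ begins and ends at $0$. By (S8) it winds once around $x_*$. Moreover,

$$k\,v^{-5}dv=(1+O(\gamma))\,(X-x_*)^{-5}dX .$$

Cauchy's formula turns (S10) into

$$\frac{2\pi i}{24}F''''(x_*)=O(\epsilon)+O(\gamma\nu\ell^{-5}).$$

Hence $|F''''(x)|\le C\delta(2-|x|)^{-5}$ for $1\le|x|<2$. The maximum principle extends this bound to $|x|<1$. Integrating four times, we obtain

$$\Big|F(x)-\sum_{j=0}^3c_jx^j\Big|\le\frac{C\delta}{2-|x|},\tag{S11}$$

where the Taylor coefficients obey $|c_j|\le C\nu$.

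*Step 3: the first four coefficients.* Take $|z|=1/2$. In (S9) use a path of bounded length in $2/5\le|v|\le1$, on which $|X|\le8/5$. By (S7) and (S11),

$$G(z)-4\sum_{j=0}^3c_j\int_1^z(v-z)^j\frac{dv}{v^5}=O(\delta).$$

The $j$th integral is a polynomial in $z$ minus $\frac{j!(3-j)!}{24}z^{j-4}$. Since $G$ is holomorphic, the negative Laurent coefficients on $|z|=1/2$ give $|c_j|\le C\delta$.

Together with (S11) this gives $\nu\le C(\epsilon+\gamma\nu)$, so $\nu\le C\epsilon$ for small $\gamma$. Then (S9) bounds $G$ by $C\epsilon$ on $|z|=1/2$. We conclude that $\|(F,G)\|_{1/2}\le C\epsilon$.

*Step 4: the nonlinear remainder.* Since $Q$ is bounded and holomorphic on a fixed ball of pairs $(f,g)$, Cauchy's estimate gives

$$|\tilde Q-Q-\dot Q|\le C\|(F,G)\|_8^2 .$$

Hadamard's three-circle theorem gives

$$\|(F,G)\|_8^2\le\|(F,G)\|_{1/2}\,\|(F,G)\|_{128}\le2\gamma\|(F,G)\|_{1/2}.\tag{S12}$$

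Thus $\|(F,G)\|_{1/2}\le C\sup_T|\tilde Q-Q|+C\gamma\|(F,G)\|_{1/2}$. For small $\gamma$ the last term is absorbed. ∎

## III. From the response to the metric

We prove Theorem 1. Steps 1 and 2 allow a variable mass $\mu$ that is holomorphic and bounded in the same way as $b$.

By Lemma 1(ii) and (T), $|P-\tilde P|\le C\varepsilon^\theta$ on any fixed compact subset of $\Sigma$. Lemma 1(iii), used at one large $J$, then shows that $|\lambda-\tilde\lambda|\to0$ uniformly as $\varepsilon\to0$. Since $D$ is bounded, we may assume that $\varepsilon$ is small.

*Step 1: normal form.* Put $s=R-\eta$. Let $\psi$ solve $(w\psi_s)_s=\mu w\psi$, with $\psi=1$ and $\psi_s=0$ at $s=0$. With $\xi=\int_0^sds/(w\psi^2)$ and $U=\phi/\psi$, the field equation becomes

$$U_{\xi\xi}=\rho(\xi)U^3,\qquad\rho=\lambda w^2\psi^6 .$$

The function $\rho$ is holomorphic and bounded for $|\xi|<c$, and $\rho(0)=\lambda$.

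Let $\kappa=\sqrt{2/\lambda}$ be computed from the first model. For *both* models set $\xi=rx$ and $U=\kappa/(rv)$, with a small $r>0$. This gives (S5) with

$$f(x)=\rho(rx)/\lambda-1,\qquad\tilde f(x)=\tilde\rho(rx)/\lambda-1 .$$

Below, $o(1)$ refers to $r,\varepsilon\to0$, uniformly over the class. Both $f$ and $\tilde f$ are $o(1)$ on every fixed disc.

*Step 2: the interior.* Consider either model. Let $P_1$ be its response when the cutoff is moved inward to $x=x_0:=10^4$. At that point prescribe $v=x_0+y$ with $|y|<200$. The value of $\phi$ is then $J_0(1+\sigma)$, with $J_0$ of order $1/r$ and $|\sigma|<1/20$. By Lemma 1(iii), the slope of the regular solution at $x_0$ is

$$v_x=\frac{\kappa w\left(\psi P_1(\phi)+\psi_s\phi\right)}{U^2}=1+o(1),$$

and it is holomorphic in $y$.

Solve (S5) from $v=x_0+y$ to $v=1$ along a straight segment. Continuous dependence gives $X(1)=1-y+o(1)$ and $q(1)=1+o(1)$. The map $y\mapsto z=1-X(1)$ therefore has a holomorphic inverse on $|z|<128$. Defining $g(z)=q(1)-1$ gives (S6), with $\|(f,g)\|_{128}=o(1)$.

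Now fix $r$ and an upper bound for $\varepsilon$, both depending only on $B$, so that Lemma 2 applies. For $t\in[1,2]$ the root $z(t)$ is real. The corresponding solution is regular and positive up to the cutoff, so

$$Q(t)=\kappa^2P(J)^2/J^4,\qquad J=\kappa/(rt),$$

and likewise for $\tilde Q$. Hence $|Q-\tilde Q|\le C\varepsilon^\theta$ on $[1,2]$, and by (T) also on $T$. Lemma 2, (S12) and $\tilde f(0)-f(0)=\tilde\lambda/\lambda-1$ give

$$\|(\tilde f-f,\tilde g-g)\|_8+|\tilde\lambda-\lambda|\le C\varepsilon^\theta.\tag{S13}$$

*Step 3: the metric near the cutoff.* From now on $\mu=m^2$. Put $\varepsilon_1=\varepsilon+|m^2-\tilde m^2|$, which we may assume is small. The function $\chi=1/\psi$ solves

$$\chi_{\xi\xi}=-\frac{m^2}\lambda\rho\chi^3,\qquad\chi(0)=1,\quad\chi_\xi(0)=0 .$$

It determines the metric through

$$\frac{ds}{d\xi}=\sqrt{\rho/\lambda}\;\chi,\qquad w=\sqrt{\rho/\lambda}\;\chi^3,\qquad h=-\partial_s\log w .$$

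On discs of a fixed small radius, each operation here is Lipschitz in $(\rho,\lambda,m^2)$. This follows from Gronwall's inequality, the inverse function theorem and Cauchy's estimate. Therefore (S13) gives

$$|h(R-s)-\tilde h(\tilde R-s)|\le C\varepsilon_1^\theta\qquad(|s|\le c).$$

*Step 4: continuation to the horizon.* Suppose $R\le\tilde R$, the other case being symmetric. We remove the two horizon poles by defining

$$\begin{aligned}\Psi(s)&=(R-s)(\tilde R-s)\left[h(R-s)-\tilde h(\tilde R-s)\right]\\&=\tilde R-R+(R-s)(\tilde R-s)\left[b(R-s)-\tilde b(\tilde R-s)\right].\end{aligned}$$

This function is holomorphic and bounded within distance $1/B$ of $[0,R]$. By Step 3 and (T), $|\Psi|\le C\varepsilon_1^\theta$ within distance $1/(2B)$. Evaluating at $s=R$ gives $\tilde R-R\le C\varepsilon_1^\theta$.

On the boundary of the smaller region, $|R-s|$ and $|\tilde R-s|$ are now at least $1/(4B)$. The maximum principle gives $|b(R-s)-\tilde b(\tilde R-s)|\le C\varepsilon_1^\theta$ inside it. Since $\tilde b$ is Lipschitz and $h-\tilde h=b-\tilde b$, this proves (2).

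*Step 5: a negative mass.* Let $m^2,\tilde m^2\le-1/B$. The constants $J_*=\sqrt{-m^2/\lambda}$ and $\tilde J_*=\sqrt{-\tilde m^2/\tilde\lambda}$ lie in $[1/B,B]$ and solve the respective field equations. Thus $P(J_*)=\tilde P(\tilde J_*)=0$. By Lemma 1(i),

$$c\,|J_*-\tilde J_*|\le|\tilde P(J_*)|=|\tilde P(J_*)-P(J_*)|\le C\varepsilon^\theta .$$

With (S13) this gives $|m^2-\tilde m^2|\le C\varepsilon^\theta$. Substituting in (2) completes the proof. ∎

## IV. Details about the discretized network

We prove Theorem 2. Write $\mathcal F(\phi)=m^2\phi+\lambda\phi^3$.

(a) Let $\phi$ be the exact solution at $J_i$. Equation (S1) can be written as

$$\phi'(\eta)=\eta\int_0^1\tau\,e^{-\int_{\tau\eta}^\eta b}\,\mathcal F(\phi(\tau\eta))\,d\tau ,\tag{S14}$$

so $\phi$ is bounded in $C^3[0,R]$. Put $e_k=\phi_k-\phi(\eta_k)$ and $p_k=\pi_k-\phi'(\eta_k)$. As long as $|e_k|\le1$, Taylor's formula and (3) give

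$$|e_{k-1}|\le|e_k|+a|p_k|+Ca^2,\qquad|p_{k-1}|\le\left(1+\tfrac1k+Ca\right)|p_k|+Ca|e_k|+Ca^2 .$$

Let $Y_k=\max_{j\ge k}(j+1)a|p_j|$. Initially $e_N=0$ and $Y_N\le2a$. Summing the first inequality gives

$$|e_k|\le Y_{k+1}\log\frac{N+1}{k+1}+Ca\qquad(k<N).$$

Since $ka\log\frac{N+1}{k+1}\le C$, the second inequality gives $Y_{k-1}\le(1+Ca)Y_k+Ca^2$. Hence $Y_k\le Ca$, and so $|p_k|\le C$ and $|e_k|\le Ca\log N$. For large $N$ this closes the induction on $|e_k|\le1$. It also gives $\phi_k>0$ by (S2). The data are accepted.

(b) Here constants also depend on $\Lambda$. We drop the tildes on the trial model until the last step. Let $\Phi,\Pi$ be the piecewise linear interpolants of an accepted trajectory with input $(J_i,\bar\pi_i)$. On $(\eta_{k-1},\eta_k)$ we have

$$\Pi-\pi_k=O(1/k),\qquad wh=O(1),\qquad w\,(h-h(\eta_k))=O(1/k).$$

Thus (3) implies

$$\Phi'=\Pi+r_1,\qquad(w\Pi)'=w\mathcal F(\Phi)+r_2,\qquad\int_0^R(|r_1|+|r_2|)\le\frac{C\log N}N .$$

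Let $\phi$ be the exact solution of the trial model at $J_i$. Let $Z$ be the regular solution of

$$(wZ')'=w\left[m^2+\lambda(\Phi^2+\Phi\phi+\phi^2)\right]Z,\qquad Z(0)=1 .$$

Both $Z$ and $Z'$ are bounded. Since $\Phi\ge0$, the bracket is at least $m^2+\lambda\phi^2$. Hence $Z/\phi$ is nondecreasing, and $Z(R)\ge c$. Now integrate the identity

$$\left(w\left[Z(\Pi-\phi')-Z'(\Phi-\phi)\right]\right)'=Zr_2-wZ'r_1 ,$$

using $w(0)=0$ and $\Phi(R)=\phi(R)$. Restoring the tilde, we get $|\bar\pi_i-\tilde P(J_i)|\le C\log N/N$.

Both responses are Lipschitz on $I$ by Lemma 1(ii). Therefore $\sup_I|P-\tilde P|\le C\log N/N$, and Theorem 1 applies. ∎

## V. Conformal coordinate and the AdS boundary

We prove Theorem 3. Substituting $\phi=u\cos\zeta$ and (4) into (1) gives

$$u_{\zeta\zeta}+(1+\mu)\cot\zeta\;u_\zeta=\mu u+\lambda u^3,\qquad0<\zeta\le\pi/2 .$$

After enlarging $B$, this is a model with variable mass and cutoff $\pi/2$. Both $\cos\zeta$ and $\pi/2-\zeta$ equal $2e^{-\eta}+O(e^{-3\eta})$. Its response $P$ is therefore related to the data by $\langle\mathcal O\rangle=-4P(J/2)$. Steps 1 and 2 of Section III apply to $u$ and give (S13).

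We use (S13) to transfer the data to an interior surface. Consider the second model, for which $\phi=\tilde\kappa:=\sqrt{2/\tilde\lambda}$ is a constant solution. The first model is treated identically. In the variables of Section III, with $s=\pi/2-\zeta$, this solution is

$$v_\infty=\frac{\kappa}{\tilde\kappa}\,\frac{\psi\sin s}{r}.$$

It has $v_\infty(x_0)=x_0+o(1)$, so it belongs to the family (S6). Its parameter $z_0=o(1)$ is the unique root of $X(0,z_0)=0$. For every other solution,

$$\phi=\tilde\kappa\,\frac{v_\infty}v,\qquad d\eta=-\sqrt{1+\tilde f}\;\frac{dx}{v_\infty}.$$

Place a cutoff where $v_\infty=1$. This is at $x_1=1-z_0$, or $\eta=\log(2/r)+o(1)$, and we may take $r$ so small that this exceeds one. On that surface,

$$\phi=\frac{\tilde\kappa}t,\qquad\partial_\eta\phi=\frac{\tilde\kappa}{\sqrt{1+\tilde f(x_1)}}\left[\frac{\sqrt{q(t,z)}}{t^2}-\frac{\sqrt{q(1,z_0)}}t\right],$$

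where $z$ is fixed by $X(t,z)=x_1$.

By the holomorphic dependence in Section II, these expressions are Lipschitz in $t\in[1,5/2]$, in $\tilde\lambda$, and in $(\tilde f,\tilde g)$ with the norm $\|\cdot\|_8$. So (S13) shows that the two interior responses agree within $C\varepsilon^\theta$ for $\phi\in[\kappa/2,2\kappa/3]$.

The two truncated models have equal masses and lie in some $\mathcal A_{B'}$, with $B'$ depending only on $B$. Theorem 1 gives $|h-\tilde h|\le C\varepsilon^\theta$ for $0<\eta\le1$. Finally,

$$\cosh^2\!\eta\;(h-\tilde h)=\frac{\mu-\tilde\mu}{\sin\zeta}$$

is holomorphic and bounded near $0\le\zeta\le\pi/2$. By (T) the estimate extends to the whole segment. ∎

## VI. Lower bounds and the mass ambiguity

We prove Theorem 4. Parts (a) and (b) follow the idea of Mandache's instability theorem [16], with the Borsuk–Ulam argument used for nonlinear widths [17].

Let $P_\beta$ be the response for $h_0+\beta$, with $\beta\in C[0,1]$. By (S14), the regular solution is holomorphic in its horizon value and in $\beta$. The linearization of (S3) gives $\partial\phi(R)/\partial\phi(0)>0$. By the implicit function theorem, $P_\beta(J)$ is holomorphic and bounded for small complex $\beta$ and for $J$ in a complex neighborhood $\Omega$ of $I$. Hence $|P_\beta-P_{-\beta}|\le C\|\beta\|_\infty$ on $\Omega$.

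Divide $I$ into $p$ equal pieces of half-length $\varrho$, so short that the concentric closed discs of radius $4\varrho$ lie in $\Omega$. Choose $n$ distinct nodes in each piece. In any real function space of dimension $pn+1$, the Borsuk–Ulam theorem gives a $\beta$ with prescribed small norm $\|\beta\|_\infty=\delta$ such that $P_\beta=P_{-\beta}$ at all the nodes. Divide out these zeros and apply the maximum principle on each disc. The models $h_0\pm\beta$ then satisfy

$$D=2\delta,\qquad\varepsilon\le C\delta\,(2/3)^n.\tag{S15}$$

(a) Use polynomials of degree at most $pn$, and $\delta=e^{-An}$. By Bernstein's growth estimate, they are bounded by $\delta C^{pn}$ within distance $1/2$ of $[0,1]$. Thus both models lie in $\mathcal A_B$ for large $A$ and $B$. Letting $n\to\infty$ in (2) and (S15) forces

$$\theta\le\frac{A}{A+\log(3/2)}<1 .$$

(b) Use $pn+1$ disjoint rescaled copies of one smooth bump, and $\delta=cn^{-k}$. For small $c$ we have $\|\beta\|_{C^k}\le1$. Now take $n$ of order $\log(1/\varepsilon)$ in (S15).

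(c) Consider the regular solutions of

$$Y''+h_0Y'=m^2(Y-Y^3).$$

The linearization about $Y=1$ is $y''+h_0y'+2m^2y=0$. Put $w\propto\sinh3\eta$. Then $\sqrt w\,y$ obeys an oscillator equation whose squared frequency tends to $2m^2-9/4>0$, so $y$ oscillates.

Consequently, for $Y(0)\ne1$ close to $1$, there is $R>0$ with $Y'(R)=0$ and $Y>0$ on $[0,R]$. Since $Y$ is not constant, $Y(R)\ne1$. It is analytic on $[0,R]$, by the analogue of (S14) for complex $\eta$.

Put $\omega=Y/Y(R)$ and define

$$\tilde\phi=\phi/\omega,\qquad\tilde\eta=\int_0^\eta\omega,\qquad\tilde w=w\omega^3,\qquad\tilde m^2=m^2Y(R)^2 .$$

Since $(w\omega')'=w(m^2\omega-\tilde m^2\omega^3)$, equation (1) becomes

$$\partial_{\tilde\eta}\left(\tilde w\,\partial_{\tilde\eta}\tilde\phi\right)=\tilde w\left(\tilde m^2\tilde\phi+\lambda\tilde\phi^3\right).$$

This is an analytic model with a regular horizon, and the transformation preserves positive regular solutions. At the cutoff $\omega=1$ and $\omega'=0$, so both the boundary value and the response are unchanged. Yet $\tilde m^2\ne m^2$. ∎
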